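\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
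\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title[Fiber functors on finite Frobenius exact categories]{A short proof that finite Frobenius exact categories fiber over the Verlinde category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Ostrik showed that a finite symmetric tensor category over an algebraically closed field of characteristic $p$ has a fiber functor to the Verlinde category $\Ver_p$ exactly when its Frobenius functor is exact, and that any two such fiber functors are isomorphic. We give a short proof of this theorem. The semisimple case, which is Ostrik's theorem, is proved along the way. We do not use Deligne's theorems, lifting to characteristic zero, exact module categories or extension of scalars. The main observation concerns an incompressible symmetric fusion category: for simple $X$, every simple summand of $X\ot X^*$ differs from its dimension by a nilpotent element of the Grothendieck ring modulo $p$. It follows that iterating the Frobenius functor makes all simple objects invertible, and this produces the fiber functor.
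\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\kk$ be an algebraically closed field of characteristic $p>0$. Deligne's theorem \cite{De2} on super fiber functors fails over $\kk$. For $p\ge 5$, a counterexample is the Verlinde category $\Ver_p$, obtained by semisimplifying $\Rep_\kk(\ZZ/p)$. Ostrik \cite{O} showed that every symmetric fusion category over $\kk$ does have a fiber functor to $\Ver_p$. His tool was the Frobenius functor $F$, built from the action of $\ZZ/p$ on $X^{\ot p}$.

Etingof and Ostrik \cite[Theorem 8.1]{EO} then proved that \emph{a finite symmetric tensor category has a fiber functor to $\Ver_p$ if and only if $F$ is exact on it, and that this fiber functor is unique up to isomorphism}. The purpose of this paper is to prove their theorem (Theorem \ref{main} below) starting from the basic properties of tensor categories.

\subsection{}
The proof in \cite{EO} begins with a splitting algebra constructed by Coulembier \cite{Co}. This algebra is made finite by an estimate for Hilbert series together with extension of scalars. An exactness criterion for module categories then shows that it gives rise to a fusion category. At that point one quotes \cite{O}, which in turn rests on the lifting theory of fusion categories and on Deligne's theorem in characteristic zero. The exactness criterion can now be replaced by the theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ} that simple algebras in finite tensor categories are exact, but this leaves the dependence on \cite{O} in place.

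A second proof is due to Coulembier, Etingof and Ostrik \cite{CEO1}. It covers all categories of moderate growth, which ours does not, and it avoids lifting. It requires several dimension functions, a comparison between different Frobenius functors, a perfection construction, and the Tannakian criterion of \cite{Co}. More recently, arbitrary finite symmetric tensor categories were shown to fiber over the higher Verlinde categories \cite{CF,OAI}. This is a harder result, and its proof in \cite{OAI} takes results of \cite{EO} as input.

\subsection{}
Our proof has two steps. The first is to map a finite Frobenius exact category to a fusion category. Here we follow the plan of \cite{EO}, but replace its two technical ingredients by short arguments. Finiteness of the splitting algebra comes from the fact that $n!$ outgrows every exponential. Semisimplicity comes from the identity $\Tr(g^p)=\Tr(g)^p$.

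The second step takes the place of \cite{O}. We may assume that the fusion category $\R$ is incompressible, i.e., that all tensor functors from $\R$ to fusion categories are fully faithful. By the construction of the first step, every nonzero commutative algebra in $\R$ then maps to $\be$. Applying this to the algebra $\bigoplus_L L^*\ot L$, we find that $[Z]-\dim Z$ is nilpotent in $\Gr(\R)\ot\kk$ whenever $X$ is simple and $Z$ is a simple summand of $X\ot X^*$. On the other hand, $F$ sends simple objects to simple objects and induces the $p$-th power map on $\Gr(\R)\ot\kk$. Hence a power of $F$ takes values in the product of $\Ver_p$ with the pointed part of $\R$, and the latter is $\Vect$ or $\sVec$.

\subsection{}
Several of the ideas are borrowed. Lemma \ref{split} and the use of Sylow subgroups in its proof are due to Coulembier \cite{Co}, and the algebra in it goes back to Deligne \cite{De1}. Lemma \ref{finite} combines the argument of Artin and Tate \cite{AT} with a growth argument as in \cite{De2} and \cite[Section 4]{CEO1}. Dividing free modules by negligible morphisms is taken from \cite[Section 8]{EO}. The trace identity is used for $g=\id$ in \cite{EHO}, and for the same purpose as here, in a different class of categories, in \cite[Section 7]{HS}. Incompressible categories and their relation to commutative algebras are studied in \cite{BE,CEO2} and \cite[Appendix B]{CSZ}. Iterating $F$ and working in the Grothendieck ring modulo $p$ are ideas of \cite{O}, where they serve to verify the hypothesis of the lifting theorem. The uniqueness argument follows \cite[Theorem 3.2]{DM} and \cite[Theorem 2.6]{EOV}.

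What appears to be new is the streamlined form of the first step, and above all the use of Proposition \ref{nilp} to construct the fiber functor directly. We give proofs of all the borrowed statements that we need, apart from the basic facts listed in Section 2.

\subsection{}
Section 2 fixes notation and recalls standard constructions. Section 3 produces tensor functors to fusion categories, and Section 4 treats incompressible fusion categories. The main theorem is stated and deduced in Section 5.

\section{Preliminaries}

\subsection{Conventions}
We follow \cite{EGNO}, except that \emph{all tensor categories and tensor functors are symmetric}. Thus a tensor functor is $\kk$-linear, exact and symmetric monoidal. A \emph{fiber functor} is a tensor functor to $\Ver_p$. We write $\dim X\in\kk$ for the categorical dimension.

We use the following basic facts from \cite[Chapters 1--4]{EGNO}. Tensor functors are faithful, and monoidal natural transformations between them are invertible. A finite tensor category has enough injectives and a projective generator, and left exact $\kk$-linear functors from it to $\Vect$ are representable. The Frobenius--Perron dimension is a homomorphism from the Grothendieck ring to $\mathbb R$, is at least $1$ on simple objects, and is preserved by tensor functors between finite tensor categories. In particular, the length of $X$ is at most $\FPdim(X)$.

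An \emph{algebra} in $\C$ will mean a commutative associative unital algebra in $\Ind(\C)$. It is \emph{finite} if it lies in $\C$, and \emph{finitely generated} if it is generated by a subobject lying in $\C$. A nonzero algebra is \emph{simple} if it has no nonzero proper ideals. By Zorn's lemma, every nonzero algebra has a simple quotient. A \emph{point} of an algebra $A$ is an algebra homomorphism $A\to\be$. Note that $\Hom(\be,A)=\End_A(A)$ is an ordinary commutative $\kk$-algebra.

\subsection{Semisimplification and the Verlinde category}\label{ss}
Let $\cP$ be a Karoubian $\kk$-linear rigid symmetric monoidal category with finite dimensional $\Hom$-spaces and $\End(\be)=\kk$. A morphism $f$ is \emph{negligible} if $\Tr(fg)=0$ for all $g$. Such morphisms form a tensor ideal, and we denote the quotient by $\overline{\cP}$.

\emph{If nilpotent endomorphisms in $\cP$ have trace zero, then $\overline{\cP}$ is a semisimple tensor category} (see \cite{EOs}). Indeed, the radical of each algebra $\End(M)$ is then negligible. So endomorphism algebras in $\overline{\cP}$ are semisimple, and their idempotents lift to $\cP$ and therefore split.

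For $\cP=\Rep_\kk(\ZZ/p)$ one gets $\Ver_p$. Let $J_1,\dots,J_p$ be the indecomposable $\ZZ/p$-modules, indexed by dimension, and let $L_i$ be the image of $J_i$. Then $L_p=0$, the simple objects are $L_1=\be,L_2,\dots,L_{p-1}$, and $\dim L_i=i$. For $p>2$, the objects $\be$ and $L_{p-1}$ span a copy of $\sVec$, and
\begin{equation}\label{fusion}
L_2\ot L_i\cong L_{i-1}\oplus L_{i+1}\quad(2\le i\le p-1),\qquad \FPdim(L_2)=2\cos\tfrac{\pi}{p}
\end{equation}
(see \cite[Section 3]{O}, \cite{EOV}).

We write $\D^{(1)}$ for the tensor category $\D$ with $\lambda\in\kk$ acting on morphisms as $\lambda^p$. Since the group algebra of $\ZZ/p$ is defined over $\mathbb F_p$, we have $\Ver_p^{(1)}\cong\Ver_p$.

\subsection{The Frobenius functor}\label{frob}
Let $\C$ be a tensor category and $X\in\C$. Let $c$ be the cyclic permutation of $X^{\ot p}$, and put $D=1-c$, so that $D^p=0$. Following \cite{EO}, set
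$$
F_i(X)=\frac{\Ker D\cap\Img D^{i-1}}{\Ker D\cap\Img D^i}\quad(1\le i\le p-1),\qquad
F(X)=\bigoplus_{i=1}^{p-1}F_i(X)\boxtimes L_i.
$$
The category $\C$ is \emph{Frobenius exact} if $F$ is exact, i.e., if all $F_i$ are exact. It is immediate that the $F_i$ commute with tensor functors.

We need further properties of $F$ only for a fusion category $\R$, where the construction is that of \cite[Section 3]{O}. Objects of $\R$ with a $\ZZ/p$-action form the category $\R\boxtimes\Rep_\kk(\ZZ/p)$, and
\begin{equation}\label{decomp}
X^{\ot p}\cong\bigoplus_{i=1}^{p-1}\big(F_i(X)\boxtimes J_i\big)\ \oplus\ \big(Y\boxtimes J_p\big)
\end{equation}
for some $Y\in\R$. The functor $F$ is the composite of $X\mapsto X^{\ot p}$ with the semisimplification of the second factor, so it is symmetric monoidal.

It is also additive. Indeed, $(f+g)^{\ot p}-f^{\ot p}-g^{\ot p}$ has the form $\sum_{j=0}^{p-1}c^jhc^{-j}$. It therefore factors through an object $Y'\boxtimes J_p$, and induces zero on each $F_i$. Finally, $F(\lambda f)=\lambda^pF(f)$. Since $\R$ is semisimple, we conclude that the $F_i$ are exact and that
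$$
F:\R\to(\R\boxtimes\Ver_p)^{(1)}
$$
is a tensor functor.

\subsection{The algebra attached to two tensor functors}
The following is the usual algebra of matrix coefficients of the Tannakian formalism \cite{DM,De1}.

\begin{lemma}\label{coend}
Let $\alpha,\beta:\C\to\D$ be tensor functors from a finite tensor category to a fusion category. There are a nonzero finite algebra $H$ in $\D$ and natural morphisms $\rho_X:\alpha(X)\to\beta(X)\ot H$ with the following properties.

{\rm (i)} The morphism $\rho_\be$ is the unit of $H$, and $\rho_{X\ot Y}$ is obtained from $\rho_X\ot\rho_Y$ by multiplying in $H$. Hence every point $\gamma$ of $H$ defines an isomorphism of tensor functors $\alpha\cong\beta$, with components $\gamma_X=(\id\ot\gamma)\rho_X$.

{\rm (ii)} If $\C=\D$ and $\alpha=\beta=\id$, then $H=\bigoplus_L L^*\ot L$, where $L$ runs over the simple objects. The morphism $L^*\ot L\to H$ adjoint to $\rho_L$ is the inclusion.
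\end{lemma}

\begin{proof}
For each simple $L\in\D$, let $P_L\in\C$ represent the exact functor $\Hom(L,\alpha(-))$. Then $\alpha\cong\bigoplus_L\Hom(P_L,-)\ot L$. By the Yoneda lemma, natural transformations $\alpha\to\beta\ot M$, for $M\in\D$, correspond to morphisms $H\to M$, where
$$
H=\bigoplus_L\beta(P_L)^*\ot L.
$$
Let $\rho$ be the universal transformation. We have $H\ne0$, since $P_\be\ne0$ and $\beta$ is faithful. In the situation of (ii) we have $P_L=L$, which gives (ii).

The same computation in $n$ variables shows that $H^{\ot n}$ is universal for natural transformations $\bigotimes_j\alpha(X_j)\to\bigotimes_j\beta(X_j)\ot M$. For $n=2$, the transformation $\rho_{X\ot Y}$ thus defines a product on $H$ as in (i). It is unital, commutative and associative by the uniqueness in the universal property for $n=1,2,3$.
\end{proof}

\section{Tensor functors to fusion categories}

In this section $\C$ is a finite tensor category with projective generator $P$.

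\subsection{Splitting algebras}
As in \cite{EO}, an algebra $A$ is called \emph{splitting} if $X\mapsto X\ot A$ takes short exact sequences in $\C$ to split exact sequences of $A$-modules. Quotients of splitting algebras are splitting. In a fusion category, every algebra is splitting.

\begin{lemma}[\cite{Co}]\label{split}
If $\C$ is Frobenius exact, then it has a nonzero finitely generated splitting algebra.
\end{lemma}

\begin{proof}
Let $T(X)=X^{\ot p}/\Img D$. Then $F_1$ is a subfunctor of $T$, and $F_1(\be)=T(\be)=\be$. A nonzero morphism $v:\be\to X$ is a monomorphism, hence so is $F_1(v)$. Thus $T(v)\ne0$.

Choose an embedding $u:\be\to I$ into an injective object of $\C$. By the above, $T^j(u)\ne0$ for all $j$. Put $n=p^j$. The object $T^j(I)$ is the object of coinvariants of $I^{\ot n}$ under the iterated wreath product $Q=\ZZ/p\wr\dots\wr\ZZ/p$, which is a Sylow $p$-subgroup of $S_n$. Let $\pi:I^{\ot n}\to T^j(I)$ be the projection. The morphism $\tau=\sum_{s\in Q\backslash S_n}\pi\circ s$ factors through $\Sym^nI$, and
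$$
\tau\circ u^{\ot n}=[S_n:Q]\,T^j(u)\ne0.
$$
Hence $u^n\ne0$ in the symmetric algebra $\Sym I$, and so $u$ is not nilpotent. The algebra $A=\Sym I/(1-u)$ is the direct limit of the objects $\Sym^nI$ under multiplication by $u$. Therefore $A\ne0$.

Let $f:X\to Y$ be a monomorphism in $\C$. The object $X\ot I$ is injective, so $\id\ot u:X\to X\ot I$ extends to $Y$. The composite $Y\to X\ot I\to X\ot A$ gives an $A$-linear left inverse of $f\ot\id_A$, because $u$ maps to the unit of $A$.
\end{proof}

\subsection{Finiteness of simple algebras}

\begin{lemma}\label{finite}
A finitely generated simple algebra $B$ in $\C$ is finite, and $\Hom(\be,B)=\kk$.
\end{lemma}

\begin{proof}
By Schur's lemma, $K=\End_B(B)$ is a field. We first show that
$$
V=\Hom(P,B)=\Hom_B(B,P^*\ot B)
$$
is finite dimensional over $K$. Since $B$ is a simple $B$-module, any $n$ elements of $V$ that are independent over $K$ define an embedding of $B$-modules $\kk^n\ot B\to P^*\ot B$. Its $n$-th tensor power over $B$ is an $S_n$-equivariant morphism
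$$
(\kk^n)^{\ot n}\ot B\to (P^*)^{\ot n}\ot B.
$$
This is again an embedding, since tensoring over $B$ with a free module is exact. The algebra $\kk S_n$ acts faithfully on $(\kk^n)^{\ot n}$, hence also on $(P^*)^{\ot n}$. Thus
$$
n!\le\dim_\kk\End\big((P^*)^{\ot n}\big)\le\FPdim(P^*)^{2n},
$$
which bounds $n$.

Choose a subobject $Y\subset B$ of finite length which generates $B$, contains the unit, and contains the images of the elements of a $K$-basis of $V$. Since $P$ is a generator, $B=KY$. The product $Y\cdot Y\subset B$ has finite length, so it lies in $K_0Y$ for some finitely generated $\kk$-subalgebra $K_0\subset K$. Then $K_0Y$ is a subalgebra containing $Y$, so $B=K_0Y$.

As $P$ is projective, $V$ is a quotient of $K_0\ot\Hom(P,Y)$, so it is a finitely generated module over the Noetherian ring $K_0$. Since $V\ne0$, it contains a copy of $K$, which is therefore finite over $K_0$ as well. So the field $K$ is finitely generated as a $\kk$-algebra, and $K=\kk$ by the Nullstellensatz. Hence $B=Y$.
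\end{proof}

\subsection{Semisimplification of the category of free modules}

\begin{proposition}\label{tofusion}
Let $A$ be a nonzero finitely generated splitting algebra in $\C$. Then there is a tensor functor $\omega:\C\to\R$ to a fusion category. If $A$ is finite, we can choose $\omega$ so that $\omega(A)$ has a point.
\end{proposition}

\begin{proof}
Let $B$ be a simple quotient of $A$. Let $\cP$ be the category of direct summands of the $B$-modules $X\ot B$, $X\in\C$, with tensor product over $B$. It is Karoubian, rigid and symmetric. By Lemma \ref{finite}, its $\Hom$-spaces are finite dimensional and the endomorphism algebra of its unit object $B$ is $\kk$.

We claim that $\Tr(g^p)=\Tr(g)^p$ for every endomorphism $g$ in $\cP$. Extending $g$ by zero, we may assume that it acts on $X\ot B$. Then $g^{\ot p}$ is an endomorphism of $X^{\ot p}\ot B$ which commutes with $c$. As in any rigid symmetric category, $\Tr(g^{\ot p})=\Tr(g)^p$ and $\Tr(c\,g^{\ot p})=\Tr(g^p)$. So
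$$
\Tr(g)^p-\Tr(g^p)=\Tr(Dg^{\ot p}).
$$
Consider the filtration of $X^{\ot p}$ \emph{in $\C$} by the objects $Y_j=\Ker D^j$, $0\le j\le p$. The morphism $Dg^{\ot p}$ maps $Y_j\ot B=\Ker(D^j\ot\id_B)$ into $Y_{j-1}\ot B$. The filtration $Y_j\ot B$ splits in $\cP$, because $B$ is a splitting algebra. Thus $Dg^{\ot p}$ is given by a strictly triangular matrix and has trace zero, which proves the claim.

By the claim, nilpotent endomorphisms in $\cP$ have trace zero. So $\R=\overline{\cP}$ is a semisimple tensor category (Subsection \ref{ss}). Let $\omega(X)$ be the image of $X\ot B$ in $\R$. The functor $\omega$ is $\kk$-linear and symmetric monoidal, and it is exact because $B$ is splitting. Every simple object of $\R$ is a summand of some $\omega(X)$. As $X$ is a quotient of a multiple of $P$, it is also a summand of $\omega(P)$. Hence $\R$ is a fusion category.

Finally, if $A$ is finite, the action $A\ot B\to B$ is a homomorphism of algebras in $\cP$ whose target is the unit object. Its image in $\R$ is a point of $\omega(A)$.
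\end{proof}

\section{Incompressible fusion categories}

\subsection{Points of algebras}
We use a weak form of the notion of incompressibility from \cite{BE,CEO2}, in which only semisimple targets are tested.

\begin{definition}
A fusion category is \emph{incompressible} if every tensor functor from it to a fusion category is fully faithful.
\end{definition}

\begin{lemma}\label{inc}
{\rm (i)} If a finite tensor category $\C$ has a tensor functor to a fusion category, then it has one to an incompressible fusion category.

{\rm (ii)} In an incompressible fusion category, every nonzero finite algebra has a point.
\end{lemma}

\begin{proof}
(i) Let $P\in\C$ be a projective generator. For every tensor functor $\omega:\C\to\R$ to a fusion category, $\dim_\kk\Hom(\omega(P),\be)\le\FPdim(P)$. Choose $\omega$ for which the left hand side is maximal. Replace $\R$ by the fusion subcategory of summands of the objects $\omega(X)$, so that every simple object of $\R$ occurs in $\omega(P)$.

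Let $G$ be a tensor functor from $\R$ to a fusion category. Comparing $G\omega$ with $\omega$, we get $\Hom(G(L),\be)=0$ for all simple $L\not\cong\be$. So $G$ is bijective on the spaces $\Hom(X,\be)$, and hence on all $\Hom$-spaces by rigidity.

(ii) Let $A$ be such an algebra. It is splitting, so by Proposition \ref{tofusion} there is a tensor functor $G$ to a fusion category such that $G(A)$ has a point. Since $G$ is fully faithful, this point comes from a point of $A$.
\end{proof}

For the rest of this section, $\R$ is an incompressible fusion category. Let $\R_0\subset\R$ be the fusion subcategory spanned by the invertible objects.

\begin{lemma}\label{pointed}
The category $\R_0$ is equivalent to $\Vect$, or $p>2$ and it is equivalent to $\sVec$. In particular, it has a fiber functor.
\end{lemma}

\begin{proof}
For invertible $X$, the symmetry of $X\ot X$ is the scalar $\dim X=\pm1$. Suppose that it is $1$, so that $\Sym^jX=X^{\ot j}$ for all $j$. The group of invertible objects is finite, so there is an isomorphism $v:\be\to X^{\ot n}$ with $n\ge1$. The algebra
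$$
\Sym X/(1-v)\cong\bigoplus_{j=0}^{n-1}X^{\ot j}
$$
has a point by Lemma \ref{inc}(ii). This point sends $v$ to $1$, so it does not vanish on $X$. Hence $X\cong\be$.

Thus $\dim$ embeds the group of invertible objects into $\{\pm1\}\subset\kk^\times$. If this group is nontrivial, then $p>2$ and $\R_0$ has two simple objects $\be,\Pi$, with symmetry $-1$ on $\Pi\ot\Pi\cong\be$. The hexagon axiom forces the associator on $\Pi^{\ot3}$ to be trivial, so $\R_0\cong\sVec$.
\end{proof}

\subsection{The Grothendieck ring modulo $p$}
Let $\Gr_\kk(\R)=\Gr(\R)\ot_\ZZ\kk$. This is a commutative $\kk$-algebra with a basis given by the classes of simple objects.

\begin{proposition}\label{nilp}
Let $X\in\R$ be simple, and let $Z$ be a simple summand of $X\ot X^*$. Then $[Z]-\dim Z$ is nilpotent in $\Gr_\kk(\R)$.
\end{proposition}

\begin{proof}
Let $H=\bigoplus_LL^*\ot L$ be the algebra of Lemma \ref{coend}(ii). For $Y\in\R$, let $\ch(Y)\in\Hom(\be,H)$ be the trace of $\rho_Y:Y\to Y\ot H$. This is the composite of the coevaluation $\be\to Y^*\ot Y$ with the morphism $Y^*\ot Y\to H$ adjoint to $\rho_Y$. By naturality of $\rho$ and Lemma \ref{coend}(i), we obtain an algebra homomorphism
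$$
\ch:\Gr_\kk(\R)\to\Hom(\be,H).
$$
It is injective, since for simple $L$ the element $\ch(L)$ is the coevaluation of the summand $L^*\ot L$.

Suppose that $z=\ch(Z)-\dim Z$ is not nilpotent. For large $N$, the algebra $H/\Ker z^N$ is nonzero and $z$ acts invertibly on it, by Fitting's lemma. This algebra has a point by Lemma \ref{inc}(ii). So $H$ has a point $\gamma$ with $\gamma(z)\ne0$.

By Lemma \ref{coend}(i), $\gamma$ defines a tensor automorphism of the identity functor of $\R$. It acts on $X$ by a scalar, and on $X^*$ by the inverse scalar. So it is the identity on $X\ot X^*$, and hence on $Z$. Therefore $\gamma(\ch Z)=\Tr(\gamma_Z)=\dim Z$, i.e., $\gamma(z)=0$. This is a contradiction.
\end{proof}

\subsection{Iterating the Frobenius functor}

\begin{proposition}\label{fibers}
An incompressible fusion category $\R$ has a fiber functor.
\end{proposition}

\begin{proof}
The tensor functor $F:\R\to(\R\boxtimes\Ver_p)^{(1)}$ is fully faithful, so it takes simple objects to simple objects. For simple $X$ we can thus write
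$$
F(X)=\sigma(X)\boxtimes L_{i(X)},
$$
where $\sigma(X)\in\R$ is simple and $1\le i(X)\le p-1$. We claim that there is an $m$ such that $\sigma^m(X)$ is invertible for all simple $X$.

By \eqref{decomp}, we have $[X]^p=i(X)[\sigma(X)]$ in $\Gr_\kk(\R)$. Hence $[X]^{p^m}$ is a nonzero multiple of $[\sigma^m(X)]$ for every $m$. Choose $m$ so that $([Z]-\dim Z)^{p^m}=0$ for each of the finitely many $Z$ in Proposition \ref{nilp}. For these $Z$, the element $[Z]^{p^m}$ is a scalar, and so
\begin{equation}\label{trivial}
\sigma^m(Z)\cong\be.
\end{equation}
Next, since $F$ is monoidal, for simple $Y$ we have
$$
F(Y\ot Y^*)\cong\big(\sigma(Y)\ot\sigma(Y)^*\big)\boxtimes\big(L_{i(Y)}\ot L_{i(Y)}^*\big).
$$
So every simple summand of $\sigma(Y)\ot\sigma(Y)^*$ is $\sigma(W)$ for a simple summand $W$ of $Y\ot Y^*$. By induction, every simple summand of $\sigma^m(X)\ot\sigma^m(X)^*$ is $\sigma^m(Z)$ for a simple summand $Z$ of $X\ot X^*$. It is therefore $\be$, by \eqref{trivial}. Since $\sigma^m(X)$ is simple, $\be$ occurs only once. This proves the claim.

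Starting from $\R_0$, define fusion subcategories of $\R$ by
$$
\R_{j+1}=\{X\in\R:\ F(X)\in\R_j\boxtimes\Ver_p\}.
$$
A simple object $X$ lies in $\R_j$ if and only if $\sigma^j(X)$ is invertible, so $\R_m=\R$. The category $\R_0$ has a fiber functor by Lemma \ref{pointed}. If $E$ is a fiber functor on $\R_j$, then
$$
\R_{j+1}\xrightarrow{\ F\ }(\R_j\boxtimes\Ver_p)^{(1)}
\xrightarrow{E\boxtimes\id}(\Ver_p\boxtimes\Ver_p)^{(1)}
\xrightarrow{\ \ot\ }\Ver_p^{(1)}\cong\Ver_p
$$
is a fiber functor on $\R_{j+1}$. The proposition follows by induction.
\end{proof}

\section{Fiber functors on finite categories}

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 8.1]{EO}}]\label{main}
Let $\C$ be a finite symmetric tensor category over an algebraically closed field of characteristic $p>0$. There is a symmetric tensor functor $\C\to\Ver_p$ if and only if $\C$ is Frobenius exact. Any two such functors are isomorphic as tensor functors.
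\end{theorem}

\subsection{Existence}
Suppose that $E:\C\to\Ver_p$ is a tensor functor. The functors $F_i$ are exact on $\Ver_p$ (Subsection \ref{frob}), so $E\circ F_i\cong F_i\circ E$ is exact. Since $E$ is exact and faithful, the $F_i$ are exact on $\C$.

Conversely, let $\C$ be Frobenius exact. By Lemma \ref{split} and Proposition \ref{tofusion}, it has a tensor functor to a fusion category. By Lemma \ref{inc}(i), we may take this category to be incompressible. Composing with the fiber functor of Proposition \ref{fibers}, we get a tensor functor $\C\to\Ver_p$.

\subsection{Uniqueness}
We first check the known fact that $\Ver_p$ is incompressible. This is clear for $\Ver_2=\Vect$, so let $p>2$. Let $G:\Ver_p\to\D$ be a tensor functor to a fusion category. As $\D$ is Frobenius exact, it has a fiber functor $E$. The object $EG(L_2)$ has Frobenius--Perron dimension less than $2$, so it is simple. Its categorical dimension is $2$, so it is $L_2$. By \eqref{fusion} and induction, $EG(L_i)\cong L_i$ for all $i$. Thus $EG$ is fully faithful. Since $E$ is faithful, $G$ is fully faithful too.

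Now let $\alpha,\beta:\C\to\Ver_p$ be tensor functors. The algebra $H$ of Lemma \ref{coend} is finite and nonzero, so it has a point by Lemma \ref{inc}(ii). By Lemma \ref{coend}(i), this point gives an isomorphism of tensor functors $\alpha\cong\beta$. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
In the construction of the fiber functor, the Frobenius exactness of $\C$ enters only in the first paragraph of the proof of Lemma \ref{split}. That lemma is not needed when $\C$ is a fusion category, and the rest of the argument is then a proof of Ostrik's theorem \cite[Theorem 1.5]{O} which stays in characteristic $p$.
\end{remark}

\begin{thebibliography}{EGNO}

\bibitem[AT]{AT} E. Artin, J. Tate, \emph{A note on finite ring extensions}, J. Math. Soc. Japan \textbf{3} (1951), 74--77.

\bibitem[BE]{BE} D. Benson, P. Etingof, \emph{Symmetric tensor categories in characteristic $2$}, Adv. Math. \textbf{351} (2019), 967--999.

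\bibitem[Co]{Co} K. Coulembier, \emph{Tannakian categories in positive characteristic}, Duke Math. J. \textbf{169} (2020), 3167--3219.

\bibitem[CEO1]{CEO1} K. Coulembier, P. Etingof, V. Ostrik, \emph{On Frobenius exact symmetric tensor categories}, with an appendix by A. Kleshchev, Ann. of Math. \textbf{197} (2023), 1235--1279.

\bibitem[CEO2]{CEO2} K. Coulembier, P. Etingof, V. Ostrik, \emph{Incompressible tensor categories}, Adv. Math. \textbf{457} (2024); arXiv:2306.09745.

\bibitem[CF]{CF} K. Coulembier, J. Flake, \emph{The Benson--Etingof--Ostrik conjecture for finite tensor categories}, arXiv:2610.04096.

\bibitem[CSZ]{CSZ} K. Coulembier, M. Stroi\'nski, T. Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem[De1]{De1} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol. II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 111--195.

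\bibitem[De2]{De2} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem[DM]{DM} P. Deligne, J. Milne, \emph{Tannakian categories}, Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem[EHO]{EHO} P. Etingof, N. Harman, V. Ostrik, \emph{$p$-adic dimensions in symmetric tensor categories in characteristic $p$}, Quantum Topol. \textbf{9} (2018), 119--140.

\bibitem[EO]{EO} P. Etingof, V. Ostrik, \emph{On the Frobenius functor for symmetric tensor categories in positive characteristic}, J. Reine Angew. Math. \textbf{773} (2021), 165--198.

\bibitem[EOs]{EOs} P. Etingof, V. Ostrik, \emph{On semisimplification of tensor categories}, arXiv:1801.04409.

\bibitem[EOV]{EOV} P. Etingof, V. Ostrik, S. Venkatesh, \emph{Computations in symmetric fusion categories in characteristic $p$}, Int. Math. Res. Not. (2017), no. 2, 468--489.

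\bibitem[HS]{HS} N. Harman, A. Snowden, \emph{Oligomorphic groups and tensor categories}, arXiv:2204.04526.

\bibitem[OAI]{OAI} OpenAI, \emph{Fiber functors for finite symmetric tensor categories in positive characteristic}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[O]{O} V. Ostrik, \emph{On symmetric fusion categories in positive characteristic}, Selecta Math. (N.S.) \textbf{26} (2020); arXiv:1503.01492.

\end{thebibliography}

\end{document}
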